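\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathsf{E}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\dd{\mathrm{d}}
\def\tr{\mathop{\mathrm{tr}}}
\def\vp{\mathbf{p}}
\def\jb#1{\langle #1\rangle}

\title{Gauge-Invariant Wavelet-Based Quantum Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Euclidean quantum electrodynamics of fields that depend on position and
resolution is constructed non-perturbatively. In Altaisky's wavelet scheme,
{\it SIGMA} {\bf 3} (2007), 105, the diagrams are finite but the Ward identities
fail. We replace its restriction on internal scales by a gauge-covariant one. For
every isotropic Schwartz wavelet, resolution, non-zero charge and positive electron
mass, this gives a Euclidean-invariant non-Gaussian theory on $\R^d$, $d\ge3$, with
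finite Green functions, exact Ward identities and a massless photon. For small
charge or large mass the infinite volume limit is unique and tends to the Maxwell
field at large distances. Its Feynman series is asymptotic to all orders. In $d=4$
the electron loops tend to the usual ones at infinite resolution, after charge
renormalisation only. We also show that the limiting scale must be common to all
Green functions if they are to come from one probability measure.
\end{abstract}

\section{Introduction}
A regularisation of a quantum field theory usually gives up part of the structure
of that theory. A momentum cut-off breaks gauge invariance. A lattice breaks
Euclidean invariance. Dimensional regularisation keeps both symmetries, but it
applies to separate diagrams and defines no functional integral. Such losses can be
tolerated if the regulator is removed at the end. They are more serious if the
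regulator is given a physical meaning and is kept finite.

This is the case in the wavelet-based field theory of Altaisky
\cite{A07,A10,AK13}. Its fields $\phi_a(x)$ are wavelet coefficients, understood
as amplitudes measured with resolution $a$. The scales in internal lines are
restricted to $a\ge A$, where $A$ is the finest external scale. Each internal
propagator is thereby multiplied by a rapidly decreasing factor $f^2(Ak)$, and the
diagrams converge in the ultraviolet. Gauge invariance was left for later study in
\cite{A07}, and in fact it fails for every wavelet. At zero external momentum the
polarisation operator of \cite{A07} is
\[
\Pi_{\mu\nu}(0)=4e^2\delta_{\mu\nu}\int\frac{d^4q}{(2\pi)^4}\,f^4(Aq)\,
\frac{q^2/2+m^2}{(q^2+m^2)^2}\ne0,
\]
which is a photon mass term. Altaisky and Raj \cite{AR20} calculated the violation
of the Ward identity at one loop. The alternative proposed in \cite{A20} changes
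the symmetry itself, by assigning an independent gauge transformation to each
scale. These results are perturbative.

Gauge-invariant continuum cut-offs are known in other settings. Federbush
\cite{Fed} regularised the Weyl determinant by wavelets, without Euclidean
invariance at finite cut-off. Nonlocal and proper-time versions of quantum
electrodynamics (QED) are studied in \cite{EMKW,Bakr}. Jacquot \cite{Jac} smeared
the fields covariantly in the path integral. His polarisation operator, calculated
at one loop, is transversal but needs a quadratically divergent counterterm. The
closest rigorous work known to us is that of Dimock and Hurd \cite{DH}. For QED with
an ultraviolet cut-off and a large fermion mass they proved that the
renormalisation group flows to a free photon field.

In this paper we construct a wavelet-based QED which is exactly gauge invariant and
exactly Euclidean invariant at finite resolution. We prove that its \emph{full}
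Green functions are finite in infinite volume, \emph{with no smallness condition
on the charge and no largeness condition on the mass}. This is statement~(II) of
Section~\ref{s:any}. It rests on an electron determinant whose density has
derivatives of all orders bounded uniformly in the electromagnetic field,
statement~(I). Statement~(III) describes the weakly coupled theory, statement~(IV)
recovers the usual renormalised loops, and statement~(V) shows that theories with
different $A$ cannot be joined by the prescription $A=\min a_i$.

\section{Covariant wavelet transform}
Let $d\ge3$. Let the basic wavelet $g$ be a real non-zero Schwartz function, scalar
or vector valued, such that $\tilde g(0)=0$ and $|\tilde g(k)|$ depends only on
$|k|$. The derivatives of the Gaussian used in \cite{A07} are of this kind.
Integration over the scales $a\ge A$ produces the filter $f(Ak)$, where
\[
f(k)=\frac1{C_g}\int_1^\infty|\tilde g(ak)|^2\frac{da}a,\qquad
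C_g=\int_0^\infty|\tilde g(ak)|^2\frac{da}a .
\]
Writing $|\tilde g(k)|^2=\varphi(k^2)$, with $\varphi$ smooth and $\varphi(0)=0$,
we have $f(k)=(2C_g)^{-1}\int_{k^2}^\infty\varphi(t)\,dt/t$. Thus $f$ is a radial
Schwartz function with $f(0)=1$. We denote the inverse Fourier transform of
$f(Ak)$ by $\rho_A$.

The ordinary wavelet transform adds up values of a charged field $\psi$ at
different points, and this is why it is not covariant. The remedy is Schwinger's
phase factor \cite{Sch}, used for nonlocal actions in \cite{Ter,Jac}. For a
continuous real potential $\alpha$, with the charge absorbed in it, put
$U(x,y)=\exp\big(\imath\int_y^x\alpha\big)$, the integral being taken along the
straight segment. Define
\begin{gather*}
\psi_a(x)=(W_a\psi)(x)=\int\frac1{a^d}\,g\Big(\frac{y-x}a\Big)U(x,y)\psi(y)\,d^dy,\\
(K\psi)(x)=\int\rho_A(x-y)U(x,y)\psi(y)\,d^dy .
\end{gather*}
The operator $K$ selects the scales $a\ge A$. It is self-adjoint,
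$\|K\|\le\|\rho_A\|_1$, and $K=f(Ak)$ for $\alpha=0$.

Let $\gamma_\mu$ be Hermitian matrices with
$\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$, all anticommuting with a Hermitian
involution $\gamma_*$. In odd dimensions the representation is therefore doubled.
The operator $D=\gamma_\mu(\partial_\mu-\imath\alpha_\mu)$ is skew-adjoint on
$\{\psi\in L^2:D\psi\in L^2\}$, whatever the growth of $\alpha$. Indeed, such
$\psi$ are locally in $H^1$, and they can be cut off in the graph norm because the
commutator of $D$ with a smooth cut-off at radius $N$ is $O(1/N)$. Hence for $m>0$,
$s\ge0$ we may define
\[
R_s=(D+m+sK^2)^{-1},\qquad \|R_s\|\le1/m .
\]
Under $\alpha\to\alpha+\dd\chi$ each of $W_a$, $K$, $D$, $R_s$ is conjugated by
$e^{\imath\chi}$.

\section{Rules for the gauge theory}
We describe the photon by its field strength $F$, a 2-form valued distribution. We
write $F(h)$ for its value on a real test form $h$, and
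$\tau_xF=F(\cdot+x)$. The wavelet coefficients $F_a(x)$ are particular cases of
$F(h)$. The diagram technique is as follows.
\begin{itemize}\itemsep=0pt
\item Electrons interact only with the part $\rho_A*F$ of the field, so internal
photon lines carry $f^2(Ak)$, as in \cite{A07}. We use the potential $\alpha[eF]$
in the radial gauge,
\[
\alpha[F]_\nu(y)=\int_0^1t\,y_\mu(\rho_A*F)_{\mu\nu}(ty)\,dt .
\]
This formula makes sense for any $F$, and $\dd\alpha[F]=\rho_A*F$ if $F$ is closed.
\item An open electron line with external scales $a$, $b$ is the kernel
$S_{ab}(x,y)=(W_aR_0W_b^*)(x,y)$.
\item Closed electron loops add the density $v(\tau_xF)$ to the Maxwell action,
where
\begin{gather}
v(F)=\cL(\alpha[eF]),\qquad \cL(\alpha)=\int_0^{1/A}\tr\,(KR_sK)(0,0)\,ds .
\label{loop}
\end{gather}
\end{itemize}
To explain the last rule, note that the integral of this density over $x$ is
formally
\[
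\ln\det\big(D+m+K^2/A\big)-\ln\det(D+m)=\ln\det\big(1+KR_0K/A\big).
\]
In the first determinant the scales $a\ge A$ are made heavy, as by the regulator of
\cite{Wet}. The contribution of the finer scales cancels in the difference. What
remains is built of the lines $KR_0K$, which for $\alpha=0$ are the internal lines
of \cite{A07}. The change from \cite{A07} is that the filter acts on the electron
line in the field as a whole, and not on each segment between two photon vertices.

By covariance, the variations in the direction of a gradient are
\begin{gather}
\cL'(\alpha)[\dd\chi]=0,\qquad
S_{ab}'(x,y)[\dd\chi]=\imath\big(\chi(x)-\chi(y)\big)S_{ab}(x,y).
\label{ward}
\end{gather}
These are the Ward--Takahashi identities. They hold for each potential, and so they
hold both under the functional integral and for the vertices of every order.

Let us now define the functional integral. Let $P$ be the orthogonal projection
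onto exact 2-forms. Its symbol $P(p)$ projects onto the forms $p\wedge\epsilon$,
and $P(0)=0$. The free Maxwell field on the torus $\T_L$ of side $L\ge1$ is the
Gaussian measure $\mu_L$ with covariance $P$. We regard its samples as periodic
forms on $\R^d$ and put
\[
d\nu_L=\frac{e^{-\Gamma_L}\,d\mu_L}{\int e^{-\Gamma_L}\,d\mu_L},\qquad
\Gamma_L(F)=\int_{\T_L}v(\tau_xF)\,d^dx .
\]
The Green functions are the expectations $\E G$ of
\begin{gather}
G=F(h_1)\cdots F(h_l)\,\det\big[S_{a_ib_j}(x_i,y_j)\big]_{i,j=1}^n,
\label{green}
\end{gather}
where the $h_i$ are Schwartz forms and the spinor and wavelet indices are
suppressed. Multiplying $G$ by $\prod_iU(y_i,x_i)$ makes it gauge invariant, and
everything below applies to this product too.

\section{Fermions in an external field}
Until Section~\ref{s:usual} we use units in which $A=1$. Thus $m$ stands for $mA$,
$e$ stands for $eA^{2-d/2}$, and $\rho=\rho_1$. Constants $c$, $c_n$ may depend on
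$d$, $g$, $m$, the size of the spinors, and the external points and scales. They
never depend on the field or on $L$.

Put $\jb y=(1+y^2)^{1/2}$ and $w(y)=\jb y^{-d-1}$. Let $\cB$ be the Hilbert space of
2-forms with the norm $\|F\|=\|w(1-\Delta)^{-d}F\|_{L^2}$. The kernel of
$(1-\Delta)^{-d}$ and its gradient are bounded and decay exponentially. Hence, for a
delta function $\delta_y$ in any component and for a function $u$,
\begin{gather}
\|\delta_y\|+\|\nabla\delta_y\|\le cw(y),\qquad \|\tau_xu\|\le c\,(w*|u|)(x).
\label{delta}
\end{gather}
Since $(1-\Delta)^d\rho$ is a Schwartz function, we also have
$|\alpha[F](y)|\le c\jb y^{d+2}\|F\|$.

\medskip\noindent
{\bf(I)} {\it The density $v$ is positive, even, $O(d)$-invariant and smooth on
$\cB$. For all $n\ge0$, all $e$ and all $F\in\cB$,
\begin{gather}
\big|v^{(n)}(F)[u_1,\dots,u_n]\big|\le c_n|e|^n\|u_1\|\cdots\|u_n\|,
\label{main}
\end{gather}
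where $c_n=O(1/m)$ as $m\to\infty$. Bounds of the form \eqref{main} also hold for
$S_{ab}(x,y)$ and $U(x,y)$.}
\medskip

It is enough to bound the derivatives with respect to $\alpha$ in the norm
$|\beta|_*=\sup_y\jb y^{-d-2}|\beta(y)|$. Let $H_r$, $r\ge0$, be the space of spinors
$\psi$ with $\jb x^r\psi\in L^2$. A derivative in the direction $\beta$ multiplies
$U(x,y)$ by $\imath\int_y^x\beta$, and
\[
\Big|\int_y^x\beta\Big|\le c\jb{x-y}^{d+3}\jb y^{d+2}|\beta|_* .
\]
Since $|U|=1$, the $n$-th derivative of $K$ maps $H_{r+n(d+2)}$ to $H_r$ with a
bound independent of $\alpha$.

Next we show that $R_s$, $0\le s\le1$, is bounded on $H_r$ uniformly in $\alpha$.
This is the Combes--Thomas argument \cite{CT}. The uniformity of such bounds for
smeared fermion propagators was observed by Vafa and Witten \cite{VW}. Take
$\omega(x)=(N^2+x^2)^{r/2}$. Then $|\nabla\ln\omega|\le r/N$ and
$|\omega(x)/\omega(y)-1|\le(1+|x-y|/N)^r-1$. Conjugation by $\omega$ therefore
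changes $D+m+sK^2$ by an operator of norm at most
\[
\frac rN+\int(|\rho|*|\rho|)(z)\big[(1+|z|/N)^r-1\big]d^dz .
\]
For large $N$, independent of $\alpha$, this is less than $m/2$. Hence
$\|\omega R_s\omega^{-1}\|\le2/m$. (To avoid questions of domain, replace $|x|$ by
$\min(|x|,N')$ in $\omega$ and then let $N'\to\infty$.) The same $N$ serves for all
$m\ge1$.

On $H_r$ with $r\ge d+2$ we may now use the resolvent identity. It gives
\[
R_s'[\beta]=-R_s\big(-\imath\gamma_\mu\beta_\mu+s(K^2)'[\beta]\big)R_s .
\]
By induction the $n$-th derivative of $R_s$ also maps $H_{r+n(d+2)}$ to $H_r$,
uniformly in $\alpha$. The difference quotients converge in norm if we allow the
loss of $d+2$ further powers of $\jb x$. The matrix elements of $(KR_sK)(0,0)$ and
$S_{ab}(x,y)$ have the form $(\psi,R_s\psi')$, where $\psi$ and $\psi'$ are fixed
Schwartz spinors multiplied by a phase $U$. All derivatives of these spinors are
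bounded in every $H_r$, uniformly in $\alpha$. The Leibniz rule gives \eqref{main}.
Each term contains at least one $R_s$, whence the factor $1/m$.

The trace in \eqref{loop} is real because $\gamma_*R_s\gamma_*=R_s^*$. It is positive
because
\[
\mathrm{Re}\,(\psi,R_s\psi)=\big(R_s\psi,(m+sK^2)R_s\psi\big)>0,\qquad\psi\ne0 .
\]
Complex conjugation replaces $(\alpha,\gamma_\mu)$ by $(-\alpha,\bar\gamma_\mu)$, and
an orthogonal map of $\R^d$ rotates both $\alpha$ and $\gamma_\mu$. In both cases the
new matrices are unitarily equivalent to the old ones: the two representations have
equal characters, since all products of distinct $\gamma$-matrices are traceless.
So $v$ is even and $O(d)$-invariant. This proves~(I).

The response of the electrons to the field is described by the magnetisation
\[
M(F)(y)=\int v'(\tau_xF)[\delta_{y-x}]\,d^dx .
\]
For periodic $F$ this is the gradient of $\Gamma_L$ in $L^2(\T_L)$. By
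\eqref{delta} and \eqref{main},
\begin{gather}
|M|+|\nabla M|\le c|e|,\qquad
\big|M^{(n)}(F)[u_1,\dots,u_n](y)\big|\le c_n|e|^{n+1}\int w(y-x)\prod_j\|\tau_xu_j\|\,d^dx .
\label{M}
\end{gather}
The first derivative $M'(F)$ is a symmetric integral operator with
\begin{gather}
|M'(F;y,z)|\le ce^2(w*w)(y-z),\qquad \theta:=ce^2\|w\|_1^2 .
\label{theta}
\end{gather}
Its norm on any $L^q$ is thus at most $\theta$, and $\theta=O(e^2/m)$ for large $m$.
By dominated convergence, $M(F)(y)$ and $M'(F;y,z)$ are continuous in $F\in\cB$.

\section{Theory with arbitrary charge}\label{s:any}
The boundedness of the magnetisation is enough to remove the volume cut-off.

\medskip\noindent
{\bf(II)} {\it For any $e$ and any $m>0$ the measures $\nu_L$ have weak limit points
on $\cB$ as $L\to\infty$. Let $\nu$ be the $O(d)$-average of one of them. Then $\nu$
is a Euclidean-invariant probability measure on closed forms. All its Green
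functions \eqref{green} are finite, and
\begin{gather}
\big(\E F(h)^q\big)^{1/q}\le\sqrt q\,\|h\|_2+cq|e|\,\|h\|_1,\qquad q=2,4,\dots.
\label{mom}
\end{gather}
The quantum Maxwell equations
\begin{gather}
\E\big[G\cdot(F+M(F))(\dd b)\big]=\E\,G'[\dd b]
\label{sd}
\end{gather}
hold for Schwartz 1-forms $b$ and all $G\in C^1(\cB)$ with $G$, $G'$ of polynomial
growth. The photon is massless, in the sense that
\begin{gather}
\E F(h)^2\ge\frac{\|Ph\|_2^2}{1+\theta}
\label{low}
\end{gather}
and the two-point function of $\rho*F$ is not integrable. If $e\ne0$, then $\nu$ is
not Gaussian.}
\medskip

Let us start on the torus, with the scalar product $(\cdot,\cdot)$ of $L^2(\T_L)$.
For $k=Pk$, Gaussian integration by parts gives
\begin{gather}
\E_L\big[G\cdot(F+M(F),k)\big]=\E_L\,G'[k].
\label{ibp}
\end{gather}
The entries of $P$ are second-order Riesz transforms. Its norm on $L^q(\T_L)$,
$1<q<\infty$, is therefore at most $c\max(q,q/(q-1))$ \cite{St}, and by scaling it
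does not depend on $L$. For a stationary periodic random function $u$ the
expectation at a point equals the expectation of the space average, so
\begin{gather}
\big(\E|Pu(0)|^q\big)^{1/q}\le cq\big(\E|u(0)|^q\big)^{1/q},\qquad q\ge2 .
\label{cz}
\end{gather}
Let $h_L$ be the periodisation of $h$, $k=Ph_L$ and $\xi=F(h)=(F,k)$. With
$G=\xi^{q-1}$ the equation \eqref{ibp} reads
\[
\E_L\xi^q=(q-1)\|k\|_2^2\,\E_L\xi^{q-2}-\E_L\big[\xi^{q-1}(PM)(h)\big].
\]
By H\"older's inequality, \eqref{cz} and \eqref{M}, the number
$x=(\E_L\xi^q)^{1/q}$ satisfies $x^2\le q\|k\|_2^2+cq|e|\|h\|_1x$. This is
\eqref{mom} for $\nu_L$, with $\|h_L\|_2$ in place of $\|h\|_2$.

Take for $h$ the kernel of $(1-\Delta)^{-d/2}$, for which $\|h\|_1$ and $\|h_L\|_2$
are bounded. It follows that all moments of
$\|\jb y^{-d}(1-\Delta)^{-d/2}F\|_{L^2}$ are bounded uniformly in $L$. The balls of
this norm are compact in $\cB$. Hence the $\nu_L$ are tight, and along a convergent
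subsequence the expectations of all continuous functions of polynomial growth
converge. By (I) the functions \eqref{green} are of this kind. Translation
invariance, evenness, $\dd F=0$ and \eqref{mom} pass to the limit. So does
\eqref{ibp} with $k=(\dd b)_L$, which gives \eqref{sd}. Averaging over $O(d)$
preserves all these properties.

The lower bound is of the Mermin--Wagner type, cf.~\cite{BLL}. Put $\eta=(F+M,k)$ and
use \eqref{ibp} with $G=\xi$ and $G=\eta$:
\[
\E_L\xi\eta=\|k\|_2^2,\qquad
\E_L\eta^2=\|k\|_2^2+\E_L(M'k,k)\le(1+\theta)\|k\|_2^2 .
\]
The Schwarz inequality and $\|Ph_L\|_2\to\|Ph\|_2$ give \eqref{low}. Suppose the
two-point function of $\rho*F$ were integrable. Its Fourier transform $C(p)$ would be
continuous, with $p\wedge C(p)=0$ and $C(p)\ge f^2(p)P(p)/(1+\theta)$. Letting $p\to0$
along each direction $n$ we get $n\wedge C(0)=0$. For $d\ge3$ this forces $C(0)=0$,
which contradicts the inequality.

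It remains to show that the theory interacts. Suppose $e\ne0$ and $\nu$ is Gaussian.
We use standard facts on Gaussian measures \cite{Bog}. The equation \eqref{sd} for
linear $G$ shows that $\dd b$ belongs to the Cameron--Martin space of $\nu$. Comparing
\eqref{sd} with the Gaussian integration by parts formula, we see that
$(F+M(F))(\dd b)$ lies in the first Wiener chaos. Then $M(F)(\dd b)$ is a centred
Gaussian variable. It is also bounded, and hence it is zero. By continuity it
vanishes on the support of $\nu$. The support is a closed subspace containing every
$\dd b$, and thus every smooth periodic exact form. Consequently $\Gamma_L$ is
constant on such forms.

Now take $F_0=\sin(2\pi y_1/L)\,\dd y_1\wedge\dd y_2$, with $L$ so large that
$\rho*F_0\ne0$. For each $x$ the potential $\alpha=\alpha[e\tau_xF_0]$ is real
analytic and not identically zero. So $\gamma_\mu\alpha_\mu$ is invertible almost
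everywhere. In the radial gauge $U(y,0)=1$, and the trace in \eqref{loop} is
$\sum_\sigma(\rho\sigma,R_s\rho\sigma)$, with $\sigma$ running over a spinor basis.
In the potential $\lambda\alpha$ the spinors $\psi_\lambda=R_s\rho\sigma$ are bounded
in $L^2$ and satisfy
\[
\big(\gamma_\mu\partial_\mu-\imath\lambda\gamma_\mu\alpha_\mu+m+sK^2\big)\psi_\lambda=\rho\sigma .
\]
Dividing by $\lambda\to\infty$ we find that every weak limit point $\psi$ obeys
$\gamma_\mu\alpha_\mu\psi=0$, that is, $\psi=0$. By dominated convergence
$\Gamma_L(\lambda F_0)\to0$, whereas $\Gamma_L(0)>0$. This contradiction completes
the proof of~(II).

\section{Theory with weak coupling}
More can be said when the parameter $\theta$ of \eqref{theta} is small. This covers
both small charge at any mass and large mass at any charge. Fix $\theta_0>0$,
depending only on $d$, so that $\theta_0\|P\|_{L^q\to L^q}\le1/2$ for $q=4/3,2,4$.

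\medskip\noindent
{\bf(III)} {\it If $\theta\le\theta_0$, the measures $\nu_L$ converge to a
Euclidean-invariant mixing measure $\nu$. There is a continuous function $Z$ on
$[0,\infty)$, with $(1+\theta)^{-1}\le Z\le(1-\theta)^{-1}$, such that
\begin{gather}
\bigg|\ln\E e^{F(h)}-\frac12\int Z(|p|)\,|P(p)\tilde h(p)|^2\frac{d^dp}{(2\pi)^d}\bigg|
\le ce^4\|h\|_4^4 .
\label{clt}
\end{gather}
For each Green function, the sum $G_j$ of its Feynman diagrams of order $e^j$ has a
finite limit as $L\to\infty$, and with these limits
$\E G=\sum_{j\le n}G_je^j+O(|e|^{n+1})$ for every $n$.}
\medskip

If $h$ is replaced by $\lambda^{-d/2}h(\cdot/\lambda)$, the right-hand side of
\eqref{clt} becomes $O(\lambda^{-d})$. So at scales much larger than $A$ the photon
field tends to the Maxwell field with covariance $Z(0)P$. The proof adapts the
Langevin and homogenisation methods developed for gradient lattice fields
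\cite{FS,NS}. Bounding higher cumulants by singular integrals is an idea of Conlon
and Spencer \cite{CS}.

\medskip\noindent{\it Langevin equation.}
Let $X_t$ be the stationary Ornstein--Uhlenbeck process on the torus, with covariance
$e^{-|t-t'|}P$. Put $(\cG u)_t=\int_0^\infty e^{-t'}u_{t-t'}\,dt'$ and $k=Ph_L$. For
real $z$ consider
\begin{gather}
F=X+zk-\cG PM(F).
\label{lang}
\end{gather}
By \eqref{M} and \eqref{theta}, this is a contraction for $F-X$ in the space of
bounded continuous functions of $t$ with values in $L^2(\T_L)$. Its unique solution is
stationary in $t$ and smooth in $z$.

The law of $F_t$ is proportional to $e^{zF(h)}d\nu_L$. Indeed, if $P$ is restricted to
finitely many Fourier modes, \eqref{lang} describes the stationary solution of a
finite-dimensional Langevin equation with a uniformly convex potential, and its law is
the Gibbs measure. As the restriction is removed, the solutions converge because the
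contraction is uniform. The Gibbs measures converge because $\Gamma_L$ is bounded and
continuous.

The derivatives $u_j=\partial_z^jF$ satisfy
\begin{gather*}
(1+\cG PM')u_1=k,\qquad (1+\cG PM')u_2=-\cG PM''[u_1,u_1],\\
(1+\cG PM')u_3=-\cG P\big(3M''[u_1,u_2]+M'''[u_1,u_1,u_1]\big).
\end{gather*}
By the choice of $\theta_0$, the bounds \eqref{delta}, \eqref{M}, and the inequalities
of Young and H\"older, we have for all $t$, $z$ and $X$
\[
\|u_1\|_2\le\frac{\|k\|_2}{1-\theta},\quad \|u_1\|_4\le c\|h_L\|_4,\quad
\|u_2\|_2\le c|e|^3\|h_L\|_4^2,\quad \|u_3\|_{4/3}\le ce^4\|h_L\|_4^3 .
\]
The function $\Phi(z)=\ln\E_Le^{zF(h)}$ is even, and $\Phi^{(j+1)}(z)=\E(u_j,k)$.
Therefore
\begin{gather}
\Phi''(z)\le\frac{\|k\|_2^2}{1-\theta},\qquad
\Big|\Phi(1)-\frac12\E_LF(h)^2\Big|\le ce^4\|h_L\|_4^4 .
\label{phi}
\end{gather}
The first bound makes $e^{F(h)}$ uniformly integrable, so both bounds pass to any
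limit of $\nu_L$.

\medskip\noindent{\it Infinite volume.}
From now on $z=0$. Put $Y=F-X$. By \eqref{M} and \eqref{cz}, all moments of $Y$,
$\nabla Y$ and $\partial_tY=-Y-PM$ at a point are bounded uniformly in $L$. Hence $Y$ is
tight in $C(\R^{1+d})$ and, by \eqref{delta}, in $C(\R;\cB)$. The Gaussian process $X$
converges in law in $C(\R;\cB)$ to the Ornstein--Uhlenbeck process on $\R^d$. Any
limit point $(X,Y)$ is stationary in $x$ and $t$, and obeys
\[
\dd Y=0,\qquad \dd^*\big(Y+\cG M(X+Y)\big)=0,\qquad \E Y_t(h)^2\le6\|h\|_2^2 .
\]
The inequality comes from \eqref{phi}. Let $\vp$ be the generator of space
translations acting on square-integrable random variables. The inequality shows that
$Y$ has no component at $\vp=0$, so the two equations give
\begin{gather}
Y=-P(\vp)\,\cG M(X+Y).
\label{inf}
\end{gather}
Take two stationary square-integrable solutions $Y$, $Y'$ of \eqref{inf}, and couple
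them to be conditionally independent given $X$, as in \cite{YW}. The coupling is
stationary, and \eqref{theta} yields $\E|Y-Y'|^2\le\theta^2\E|Y-Y'|^2$. Thus $Y=Y'$.
This shows that the limit law is unique and that $Y$ is a function of $X$. Uniqueness
implies $O(d)$-invariance. The process $X$ is mixing under space translations, being
Gaussian with a spectral density, and hence so is $F$. In particular, the only
eigenvectors of $\vp$ are the constants.

\medskip\noindent{\it Photon propagator.}
We claim that $\E F(h)^2=\E u_0(h)$, where $u_t$ is the unique bounded
$L^2(\R^d)$-valued solution of
\begin{gather}
u=Ph-\cG PM'(F)u .
\label{resp}
\end{gather}
To see this, realise the convergence of the processes $F$ almost surely, by
Skorokhod's theorem. The torus solutions $u_1$ are bounded and Lipschitz in $t$ with
values in $L^2(\T_L)$, uniformly in $L$. Any locally weak limit point $u$ is a closed
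form in $L^2(\R^d)$. By \eqref{theta} and the continuity of the kernel of $M'$, it
satisfies $(u-h+\cG M'(F)u)(\dd b)=0$ for all $b$. This is \eqref{resp}, and the claim
follows by dominated convergence.

Let $\Omega$ be the probability space of $X$. The transformation
$u\mapsto\int e^{-\imath px}u(\tau_{-x}X,x)\,d^dx$ is unitary on $L^2(\Omega\times\R^d)$
up to a constant factor, and it decomposes \eqref{resp} into equations on $L^2(\Omega)$
labelled by $p$. It turns $P$ into $P(p+\vp)$, $\cG$ into an average of time shifts, and
$M'$ into
\[
(M'_p\zeta)(X)=\int M'(F_0;0,y)\,e^{\imath py}\zeta(\tau_yX)\,d^dy .
\]
By \eqref{theta}, $M'_p$ is norm continuous in $p$ and $\|M'_p\|\le\theta$. So $F$ has the
spectral density
\[
C(p)=\E\big(1+\cG P(p+\vp)M'_p\big)^{-1}P(p),
\]
where the operator is applied to non-random forms. Since $\E P(p+\vp)=P(p)\E$, we have
$C(p)=P(p)C(p)P(p)$. The stabiliser $O(d-1)$ of $p$ acts irreducibly on the range of
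$P(p)$, so Schur's lemma gives $C(p)=Z(|p|)P(p)$.

The operator $P(p+\vp)$ is strongly continuous at $p\ne0$, because $\vp$ has no non-zero
eigenvalues. As $p\to0$ along a direction $n$, it tends strongly to $P(\vp)+P(n)\E$. The
Neumann series for $C(p)$ converges uniformly in $p$, and so $Z$ is continuous on
$[0,\infty)$. The bounds on $Z$ and the estimate \eqref{clt} now follow from \eqref{low}
and \eqref{phi}.

\medskip\noindent{\it Feynman series.}
Let us return to the torus. We show by induction that there are stationary fields
$F^{(j)}$, independent of $e$, such that for every finite $q$ and uniformly in $L$
\begin{gather}
\E\big\|F^{(j)}_0\big\|^q\le c_{j,q},\qquad
\Big(\E\Big\|F_0-\sum_{j\le n}e^jF^{(j)}_0\Big\|^q\Big)^{1/q}\le c_{n,q}|e|^{n+1}.
\label{exp}
\end{gather}
For $n=0$ take $F^{(0)}=X$ and use \eqref{M}, \eqref{cz} and \eqref{delta}. Assume
\eqref{exp} for some $n$, and denote the sum in it by $Q_e$. By \eqref{M}, the difference
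$M(F)-M(Q_e)$ at a point is $O(|e|^{n+3})$ in every $L^q$ of the probability space. Further,
$M(Q_e)=eM_1(eQ_e)$, where $M_1$ is the magnetisation at unit charge. By \eqref{M} and
H\"older's inequality, all its derivatives in $e$ are bounded in every $L^q$. Expand it by
Taylor's formula through order $e^{n+1}$, substitute into \eqref{lang}, and use \eqref{cz}
and \eqref{delta}. This gives \eqref{exp} for $n+1$.

By (I), the function \eqref{green} is smooth in $(e,F)$, with derivatives of polynomial
growth in $F$. Hence
\[
\E_LG=\sum_{j\le n}G_j(L)e^j+O(|e|^{n+1}),
\]
with coefficients and remainder bounded uniformly in $L$. At fixed $L$ the Taylor
coefficients of $\E_LG$ can also be found by expanding $G$ and $e^{-\Gamma_L}$ and applying
Wick's theorem. Each diagram so obtained is finite, since its vertices are bounded
multilinear forms on the periodic elements of $\cB$, and the covariance of $\mu_L$ is of
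trace class there. So $G_j(L)$ is the sum of the diagrams of order $j$. Finally, any limit
point of $(G_0(L),\dots,G_n(L))$ provides an asymptotic expansion of $\E G=\lim\E_LG$. Such
an expansion is unique, so the coefficients converge. This proves~(III).

\section{Relation to the usual renormalisation}\label{s:usual}
Let $d=4$, with four-component spinors, and let us restore the resolution $A$. The
$n$-photon loop $\Pi^{(n)}_A$ is the $n$-th derivative of $\cL$ at $\alpha=0$ in the directions
$\epsilon_je^{\imath p_jx}$, where $\sum p_j=0$. In a diagram each of its legs has the extra
factor $ef(Ap_j)$. The odd loops vanish by (I). By \eqref{ward} and $O(4)$-invariance, the
polarisation operator is transversal at every resolution:
\[
\Pi^{(2)}_{A,\mu\nu}(p)=\big(p^2\delta_{\mu\nu}-p_\mu p_\nu\big)\pi_A(p^2).
\]

\medskip\noindent
{\bf(IV)} {\it As $A\to0$ at fixed $m$, the loops $\Pi_A^{(n)}$ with $n\ge4$ converge to the
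usual gauge-invariant loops of QED, while
\begin{gather}
\pi_A(p^2)-\pi_A(0)\to-\frac1{2\pi^2}\int_0^1x(1-x)\ln\Big(1+x(1-x)\frac{p^2}{m^2}\Big)dx,
\label{ren}\\
\pi_A(0)=\Big(\frac1{6\pi^2}+o(1)\Big)\ln\frac1{mA}.
\label{log}
\end{gather}
These limits do not depend on the wavelet.}
\medskip

Let us write the loop as an integral over $s$ and the electron momentum $q$. The expansion
of the phase $U$ gives the $j$-photon vertex of $K$,
\[
\int_{[0,1]^j}d^jt\,\prod_{l=1}^j(-\epsilon_l\cdot\partial_q)\,
f\Big(A\Big(q+\sum_lt_lp_l\Big)\Big).
\]
Let $mA\le1$, let the $p_l$ be bounded, and put $\kappa=|q|+m+s$. Since $s\le1/A$, we have
$A\kappa\le A|q|+2$. Hence this vertex, differentiated $r$ times in the momenta, is
$O(\kappa^{-j-r})$ uniformly in $A$. The corresponding vertex of $D+sK^2$ is
$O(\kappa^{1-j-r})$. The propagator $(\imath\gamma_\mu q_\mu+m+sf^2(Aq))^{-1}$ is
$O(\kappa^{-1})$, because either $f^2(Aq)\ge1/2$ or $|q|\ge c/A\ge cs$. Its derivatives are
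$O(\kappa^{-1-r})$. Consequently
\[
\Pi_A^{(n)}=\int_0^{1/A}ds\int\frac{d^4q}{(2\pi)^4}\,I_A,\qquad
|\partial_p^rI_A|\le c\kappa^{-n-1-r}.
\]

As $A\to0$ the integrand tends pointwise, with its derivatives, to the $n$-th variation
$I_0$ of the trace of the ordinary propagator of mass $m+s$. For $n+r\ge5$ the majorant is
integrable in $(q,s)$, and we may pass to the limit. Let $J(m)$ be the usual integrand of
the $n$-photon loop of $-\ln\det(D+m)$. Term by term, $I_0$ and $-\partial_sJ(m+s)$ differ
only by shifts of $q$. After the differentiations these shifts produce total derivatives of
functions that are $O(|q|^{-5})$, and they integrate to zero. Integrating over $s$ we get
\[
\partial_p^r\Pi_A^{(n)}\to\int\frac{d^4q}{(2\pi)^4}\,\partial_p^rJ(m),\qquad n+r\ge5 .
\]

Only the Taylor polynomials of degree $4-n$ at zero momenta remain. For $n=4$ the
polynomial vanishes by \eqref{ward}, as a constant potential is a gradient. For $n=2$ it is
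$(p^2\delta_{\mu\nu}-p_\mu p_\nu)\pi_A(0)$. The usual renormalised loops are obtained from $J$
by subtracting just these Taylor polynomials, and for $n=2$ the result is the right-hand
side of \eqref{ren}, see \cite{IZ}.

Finally, the same bounds with $n=r=2$ and $p=0$ give
$\pi_A(0)=\int_0^{1/A}\sigma\,ds/(m+s)$, where by scaling $\sigma$ is a bounded function of
$A(m+s)$ and $s/(m+s)$. As the first argument tends to zero, dominated convergence shows
that $\sigma$ tends to the usual value $-m\,\partial_m\pi(0)=1/6\pi^2$, uniformly in the
second argument. This gives \eqref{log} and proves~(IV).

\section{Theories of different resolutions}
Statement (II) holds for all $A$ and all external scales. We may therefore evaluate each
connected Green function at its own $A=\min a_i$, as is done in \cite{A07}, and the result is
finite. It is natural to ask whether these functions, taken together, describe one random
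field. They do not.

\medskip\noindent
{\bf(V)} {\it Let $d=4$, $e\ne0$, and $\tilde g(k)\ne0$ for $k\ne0$, as for the derivatives of
the Gaussian. For no $A_0$ is there a random field $F_a(x)$, $a>A_0$, whose cumulants are the
connected photon functions calculated with $A=\min a_i$.}
\medskip

Since $\theta=O(e^2/mA)$, statement (III) applies for all large $A$ and defines a unique
measure $\nu^A$. These measures become free as $A\to\infty$. Indeed, $F=X+Y$, and \eqref{inf}
and \eqref{M} give, in the original units,
$(\E Y(h)^2)^{1/2}\le c|e|A^{-2}\|h\|_1$ with $c$ uniform for $mA\ge1$.

Suppose the field exists. Take $h$ with $\tilde h$ smooth and compactly supported away from
the origin. For every $a$ the form $h$ is a superposition of wavelets of scale $a$ with a
Schwartz coefficient. The same superposition of the $F_a(x)$ is a random variable $\xi_a$. It
has the moments of $F(h)$ under $\nu^a$, and therefore, by \eqref{phi}, the same law.

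Fix a large $A$ and let $A'>A$. By assumption, any joint cumulant of $\xi_A$ and $\xi_{A'}$ that
contains $\xi_A$ equals the cumulant of $\xi_A$ of the same order. By multilinearity all mixed
cumulants of $\xi_A$ and $\xi_{A'}-\xi_A$ vanish. As exponential moments exist, these two variables
are independent. Let $A'\to\infty$. Their sum converges in law to a Gaussian variable, and the
second summand is tight. So the law of $\xi_A$ is a convolution factor of a Gaussian law. By
Cram\'er's theorem \cite{Cr} every such factor is Gaussian. The forms $h$ considered are dense in
$L^2$, so \eqref{phi} implies that $\nu^A$ is Gaussian. This contradicts (II).

\section{Conclusion}
We have shown that QED at finite resolution can be gauge invariant and Euclidean invariant at
the same time, and that it exists beyond perturbation theory. Covariant smearing and
subtracted determinants have been used before. What is new here is their combination
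\eqref{loop}, which obeys the bound \eqref{main} uniformly in the field. Because of this bound
there is no large field problem, and the finiteness of diagrams found in \cite{A07} becomes the
finiteness of the full Green functions in infinite volume, for any charge. According to (V), the
resolution must then be treated as a property of the whole measuring arrangement, and not of a
single correlation function.

Several questions remain open. Our constants are not uniform as $mA\to0$, and (IV) concerns
single electron loops, so no non-perturbative limit of infinite resolution is asserted. We have
not proved that the state is unique at strong coupling, and we do not claim reflection
positivity. The extension to dynamical non-Abelian fields needs a further idea, since our
construction starts from a Gaussian measure for the field strength.

\begin{thebibliography}{99}\footnotesize\itemsep=0pt
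\bibitem{A07} Altaisky M.V., Wavelet-based quantum field theory, {\it SIGMA} {\bf 3} (2007), 105, arXiv:0711.1671.
\bibitem{A10} Altaisky M.V., Quantum field theory without divergences, {\it Phys. Rev. D} {\bf 81} (2010), 125003, arXiv:1002.2566.
\bibitem{AK13} Altaisky M.V., Kaputkina N.E., Continuous wavelet transform in quantum field theory, {\it Phys. Rev. D} {\bf 88} (2013), 025015, arXiv:1304.7177.
\bibitem{AR20} Altaisky M.V., Raj R., Wavelet regularization of Euclidean QED, {\it Phys. Rev. D} {\bf 102} (2020), 125021, arXiv:2008.10603.
\bibitem{A20} Altaisky M.V., Wavelet regularization of gauge theories, {\it Phys. Rev. D} {\bf 101} (2020), 105004, arXiv:1912.01961.
\bibitem{Fed} Federbush P., A gauge-invariant regularization of the Weyl determinant using wavelets, hep-th/9509131.
\bibitem{EMKW} Evens D., Moffat J.W., Kleppe G., Woodard R.P., Nonlocal regularizations of gauge theories, {\it Phys. Rev. D} {\bf 43} (1991), 499--519.
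\bibitem{Bakr} Bakr M., Minimum virtual proper time and finite mass--charge matching in QED, arXiv:2606.22666.
\bibitem{Jac} Jacquot J.L., Continuous non-perturbative regularization of QED, hep-th/9609158.
\bibitem{DH} Dimock J., Hurd T.R., A renormalization group analysis of infrared QED, {\it J. Math. Phys.} {\bf 33} (1992), 814--821.
\bibitem{Sch} Schwinger J., On gauge invariance and vacuum polarization, {\it Phys. Rev.} {\bf 82} (1951), 664--679.
\bibitem{Ter} Terning J., Gauging nonlocal Lagrangians, {\it Phys. Rev. D} {\bf 44} (1991), 887--897.
\bibitem{Wet} Wetterich C., Exact evolution equation for the effective potential, {\it Phys. Lett. B} {\bf 301} (1993), 90--94.
\bibitem{CT} Combes J.M., Thomas L., Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, {\it Comm. Math. Phys.} {\bf 34} (1973), 251--270.
\bibitem{VW} Vafa C., Witten E., Restrictions on symmetry breaking in vector-like gauge theories, {\it Nuclear Phys. B} {\bf 234} (1984), 173--188.
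\bibitem{St} Stein E.M., Singular integrals and differentiability properties of functions, Princeton University Press, 1970, Chapters II, III; for the passage to the torus, Stein E.M., Weiss G., Introduction to Fourier analysis on Euclidean spaces, Princeton University Press, 1971, Chapter VII.
\bibitem{BLL} Brascamp H.J., Lieb E.H., Lebowitz J.L., The statistical mechanics of anharmonic lattices, {\it Bull. Inst. Internat. Statist.} {\bf 46} (1975), 393--404.
\bibitem{Bog} Bogachev V.I., Gaussian measures, American Mathematical Society, 1998.
\bibitem{FS} Funaki T., Spohn H., Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model, {\it Comm. Math. Phys.} {\bf 185} (1997), 1--36.
\bibitem{NS} Naddaf A., Spencer T., On homogenization and scaling limit of some gradient perturbations of a massless free field, {\it Comm. Math. Phys.} {\bf 183} (1997), 55--84.
\bibitem{CS} Conlon J.G., Spencer T., A strong central limit theorem for a class of random surfaces, {\it Comm. Math. Phys.} {\bf 325} (2014), 1--15, arXiv:1105.2814.
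\bibitem{YW} Yamada T., Watanabe S., On the uniqueness of solutions of stochastic differential equations, {\it J. Math. Kyoto Univ.} {\bf 11} (1971), 155--167.
\bibitem{IZ} Itzykson C., Zuber J.-B., Quantum field theory, McGraw-Hill, 1980, Chapters 7, 8.
\bibitem{Cr} Cram\'er H., \"Uber eine Eigenschaft der normalen Verteilungsfunktion, {\it Math. Z.} {\bf 41} (1936), 405--414.
\end{thebibliography}
\end{document}
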